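\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\expsi}{ex\Psi}
\DeclareMathOperator{\expsitilde}{ex\widetilde{\Psi}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\ddd}{\mathbf{d}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\mm}{\operatorname{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
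\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Poin}{\mathsf{Poin}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Beg}{\mathsf{Beg}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\title{Categorifying the extended $\aaa\bbb$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\omega$-transformation from the $\aaa\bbb$-index to the Poincar\'e-extended $\aaa\bbb$-index is induced by an equivariant homotopy equivalence of integral complexes, for every finite, bounded, weakly ranked poset.
For matroids, we realize the extended $\aaa\bbb$-index by an algebra and by a shellable poset, and we prove the upper bound on the coarse flag polynomial conjectured by K\"uhne and Maglione.
\end{abstract}

\maketitle

\section{Introduction}

Billera, Ehrenborg, and Readdy~\cite{BER} computed the $\ccc\ddd$-index of an oriented matroid by applying a substitution~$\omega$ to the $\aaa\bbb$-index of its lattice of flats.
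Dorpalen-Barry, Maglione, and Stump~\cite{DMS} deformed~$\omega$ by a parameter~$y$ and showed that, for $R$-labeled posets, it produces their Poincar\'e-extended $\aaa\bbb$-index.
This polynomial specializes to the numerator of the coarse flag Hilbert--Poincar\'e series~\cite{MV,KM} and to Chow polynomials~\cite{Stump}.
Hoster, Stump, and Vecchi~\cite{HSV} established the identity $\expsi_P=\omega(\Psi_P)$ for all finite, graded, bounded posets, and Caiolo, Ferroni, and Hoster~\cite{CFH} have since used it to study dual Chow polynomials.
For Cohen--Macaulay posets, one coefficient of this identity has long been known to come from an isomorphism, namely Sundaram's decomposition of Whitney homology into rank-selected homology~\cite{Sundaram}.

\medskip

Here we lift the whole identity to chain complexes.
Each coefficient of the extended $\aaa\bbb$-index is the Euler characteristic of a complex built from Whitney complexes, and Theorem~\ref{thm:main} determines the equivariant homotopy type of this complex over the integers.
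Euler characteristics give back the theorem of~\cite{HSV}, with one parameter for each rank and without gradedness (Corollary~\ref{cor:numerical}).
Cohomology turns it into an isomorphism of representations and characterizes Cohen--Macaulay posets (Corollary~\ref{cor:CM}).
For matroids, we deduce that the extended $\aaa\bbb$-index, with its first letter removed, is the Hilbert series of an extension of the Orlik--Solomon algebra (Theorem~\ref{thm:algebra}).
Two further results on matroids need only the numerical identity.
Theorem~\ref{thm:poset} gives a poset interpretation of the kind asked for in~\cite{BER,DMS}, and Theorem~\ref{thm:KM} proves the upper bound in~\cite[Conjecture~1.4]{KM}.

\section{Definitions and main results}

Throughout, $P$ is a finite poset with minimum~$\zero$ and maximum~$\one$.
It is \Dfn{weakly ranked} by a strictly order-preserving map $\rk\colon P\to\{0,\dots,n\}$ with $\rk\zero=0$ and $\rk\one=n\geq1$, and $\Gamma$ is a finite group acting on~$P$ by rank-preserving automorphisms.
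We write $[n]=\{1,\dots,n\}$ and $(i,j]=\{i+1,\dots,j\}$.
For commuting variables $\yy=(y_1,\dots,y_n)$ and $E\subseteq[n]$, put $\yy^E=\prod_{i\in E}y_i$.
In terms of the M\"obius function~$\mu$, the \Dfn{Poincar\'e polynomial} of an interval is
\[
  \Poin_{[u,w]}(\yy)=\sum_{u\leq v\leq w}\mu(u,v)\prod_{i\in(\rk u,\rk v]}(-y_i)\,.
\]
The letter $\cC$ always denotes a chain $\{\cC_1<\dots<\cC_k<\cC_{k+1}=\one\}$ with $k\geq0$.
Its weight, in noncommuting variables $\aaa$ and~$\bbb$, is $\wt_\cC=w_0\cdots w_{n-1}$, where $w_i=\bbb$ if $\cC$ has an element of rank~$i$ and $w_i=\aaa-\bbb$ if not.
The \Dfn{extended $\aaa\bbb$-index} is
\[
  \expsi_P(\yy,\aaa,\bbb)=\sum_\cC\ \prod_{j=1}^k\Poin_{[\cC_j,\cC_{j+1}]}(\yy)\cdot\wt_\cC\,.
\]
We write~$y$ in place of~$\yy$ after setting $y_1=\dots=y_n=y$. For graded posets, this gives the polynomial of~\cite{DMS,HSV}.

For $T\subseteq\{0,\dots,n-1\}$, let $\mm_T$ be the word of length~$n$ with~$\bbb$ in the positions of~$T$ and~$\aaa$ elsewhere.
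Let $\alpha(R)$ count the chains with rank set $R\subseteq[n-1]$, and let $\beta(S)=\sum_{R\subseteq S}(-1)^{\#(S\setminus R)}\alpha(R)$.
The \Dfn{$\aaa\bbb$-index} is
\[
  \Psi_P(\aaa,\bbb)=\expsi_P(0,\aaa,\bbb)=\sum_{S\subseteq[n-1]}\beta(S)\,\mm_S\,.
\]
With $\iota$ deleting the first letter of each word, set $\expsitilde_P=\iota(\expsi_P)$ and $\widetilde\Psi_P=\iota(\Psi_P)$.

\medskip

The \Dfn{$\omega$-transformation} substitutes $(1+y)(\aaa\bbb+y\bbb\aaa)$ for each factor $\aaa\bbb$ of a word, and $\aaa+y\bbb$ and $\bbb+y\aaa$ for the other letters $\aaa$ and~$\bbb$.
We use a multivariate form, based on the statistic in~\cite[Theorem~2.7]{DMS}.
A set $E\subseteq[n]$ divides the positions $i\in\{0,\dots,n-1\}$ into four classes,
\begin{align*}
  \Out&=\{i : i\notin E,\ i+1\notin E\}\,, & \Beg&=\{i : i\notin E,\ i+1\in E\}\,,\\
  \In&=\{i : i\in E,\ i+1\in E\}\,, & \End&=\{i : i\in E,\ i+1\notin E\}\,.
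\end{align*}
For $S\subseteq[n-1]$, define
\[
  S^E=(S\cap\Out)\cup\Beg\cup(\In\setminus S)
  \qquad\text{and}\qquad
  \omega_\yy(\mm_S)=\sum_{E\subseteq[n]}\yy^E\,\mm_{S^E}\,.
\]
Call $T\subseteq\{0,\dots,n-1\}$ and $E$ \Dfn{compatible} if $T=S^E$ for some $S\subseteq[n-1]$.
Equivalently, $\Beg\subseteq T$, $\End\cap T=\emptyset$, and $0\notin\Out\cap T$.
In this case, $S^E=T$ holds exactly for $S_0\subseteq S\subseteq S_0\cup D$, where
\begin{equation}\label{eq:S0D}
  S_0=(\Out\cap T)\cup(\In\setminus T)\,,\qquad D=(\Beg\cup\End)\setminus\{0\}\,.
\end{equation}

\medskip

We now define the complexes.
A \Dfn{refined chain} is a chain~$\cC$ together with chains $\gamma_1,\dots,\gamma_k$, where $\gamma_j$ starts in~$\cC_j$ and ends in some $v_j\in[\cC_j,\cC_{j+1}]$.
Its \Dfn{support} is $\bigcup_j(\rk\cC_j,\rk v_j]$.
We record it as the single chain $X=(\gamma_1\cup\dots\cup\gamma_k)\setminus\{\one\}$ in which $\cC_1,\dots,\cC_k$ are \Dfn{marked}.
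By Lemma~\ref{lem:local} below, this identifies the refined chains of support~$E$ with the partially marked chains~$X$ in $P\setminus\{\one\}$ such that
\begin{itemize}
  \item[(K1)] $X$ has an element of every rank in $\Beg\cup\End$, and
  \item[(K2)] all elements of~$X$ with rank in $\Out\cup\Beg$ are marked.
\end{itemize}
Let $K_{T,E}$ be the free abelian group on those~$X$ whose marked elements have their ranks in~$T$.
Put $\deg_iX=1$ if $X$ has a marked element of rank~$i$, or if $i\in\In$ and $X$ has no element of rank~$i$. Put $\deg_iX=0$ otherwise.
The degree of~$X$ is $\sum_i\deg_iX-\#T$.
If $\deg_iX=1$, let $d_iX=0$. If $\deg_iX=0$, let $d_iX$ be the sum of all chains obtained from~$X$ by
\begin{itemize}
  \item \emph{inserting} a marked element of rank~$i$, provided that $i\in\Out\cap T$,
  \item \emph{marking} the element of rank~$i$, provided that $i\in(\In\cup\End)\cap T$, or
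  \item \emph{deleting} the element of rank~$i$, provided that $i\in\In$.
\end{itemize}
The differential of $K_{T,E}$ is
\[
  dX=\sum_{i=0}^{n-1}(-1)^{\deg_0X+\dots+\deg_{i-1}X}\,d_iX\,.
\]
Deletions fix~$\cC$ and compute the Whitney homology of the intervals $[\cC_j,\cC_{j+1}]$, which accounts for the Poincar\'e polynomials.
The other two moves add an element to~$\cC$, which accounts for the signs in~$\wt_\cC$.
Accordingly, the Euler characteristic of~$K_{T,E}$ is the coefficient of $\yy^E\mm_T$ in~$\expsi_P$, see Proposition~\ref{prop:euler}.

For $S\subseteq[n-1]$, let $P_S=\{v\in P:\rk v\in S\}$.
For $u<w$, let $C_\bullet(u,w;S)$ and $C^\bullet(u,w;S)$ be the augmented simplicial chain and cochain complexes of the order complex of $(u,w)\cap P_S$.
A chain missing~$q$ of the ranks in~$S$ strictly between $\rk u$ and $\rk w$ is given degree~$q$ in~$C_\bullet$ and degree~$-q$ in~$C^\bullet$, so that both differentials raise the degree.

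\begin{theorem}\label{thm:main}
Let $P$ be a finite, bounded, weakly ranked poset.
If $T$ and $E$ are not compatible, then $K_{T,E}$ is $\Gamma$-equivariantly contractible.
If they are compatible, with $S_0$ and $D$ as in~\eqref{eq:S0D}, then there is a $\Gamma$-equivariant homotopy equivalence
\[
  K_{T,E}\ \simeq\ \bigoplus_{\zero=u_0<\dots<u_{m+1}=\one}\ \bigotimes_{j=0}^m\
  \begin{cases}
    C_\bullet(u_j,u_{j+1};S_0)&\text{if }\rk u_{j+1}\in E\,,\\
    C^\bullet(u_j,u_{j+1};S_0)&\text{if }\rk u_{j+1}\notin E\,,
  \end{cases}
\]
where the sum is over the chains with $\{\rk u_1,\dots,\rk u_m\}=D$.
\end{theorem}

Taking Euler characteristics gives the following identity.
Its case of graded posets and equal variables is~\cite[Theorem~2.1]{HSV}.

\begin{corollary}\label{cor:numerical}
We have $\expsi_P(\yy,\aaa,\bbb)=\omega_\yy(\Psi_P)$.
In particular, $\expsi_P(y,\aaa,\bbb)=\omega(\Psi_P)$ and $\expsitilde_P(y,\aaa,\bbb)=(1+y)\,\omega(\widetilde\Psi_P)$.
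\end{corollary}

Let $\kk$ be a field.
The poset~$P$ is \Dfn{Cohen--Macaulay} over~$\kk$ if the reduced homology of every open interval $(u,w)$ with coefficients in~$\kk$ is concentrated in dimension $\rk w-\rk u-2$.
This forces~$P$ to be graded by~$\rk$.

\begin{corollary}\label{cor:CM}
The poset $P$ is Cohen--Macaulay over~$\kk$ if and only if all complexes $K_{T,E}\otimes\kk$ have cohomology only in degree~$0$.
If this holds and $\#\Gamma$ is invertible in~$\kk$, then
\[
  H^0(K_{T,E}\otimes\kk)\ \cong\bigoplus_{S\subseteq[n-1],\ S^E=T}\widetilde H_{\#S-1}(P_S;\kk)
\]
as representations of~$\Gamma$.
\end{corollary}

For $T=\{0\}$ and $E=[p]$, the left-hand side is the $p$-th Whitney homology, and this is the result of Sundaram~\cite{Sundaram} mentioned above.

\medskip

For the next three theorems, $M$ is a loopless matroid of rank~$n$ on a set~$U$ of positive integers, and $P$ is its lattice of flats. We use $M$ and~$P$ interchangeably as subscripts.
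Let $\Lambda$ be the exterior algebra over~$\kk$ on generators $e_s$ for $s\in U$.
Write $e_Y$ for the increasing product of the~$e_s$ with $s\in Y$, and $\partial$ for the graded derivation with $\partial e_s=1$.
The \Dfn{extended Orlik--Solomon algebra}~$\cA$ is the quotient of $\Lambda\otimes\kk[x_F:\zero<F<\one]$ by the relations
\begin{align}
  x_Fx_G&=0&&\text{for incomparable flats $F$ and $G$},\label{eq:rel1}\\
  x_F\,\partial e_Y&=0&&\text{for flats $F<\one$ and circuits $Y$ of $M/F$},\label{eq:rel2}\\
  \textstyle\sum_{\rk F=i}x_F&=0&&\text{for } i\in[n-1],\label{eq:rel3}
\end{align}
where $x_{\zero}=1$.
For $T\subseteq[n-1]$, let $\cA_{p,T}$ be spanned by the products $e_B\prod_{F\in\sigma}x_F$ with $\#B=p$ and $\sigma$ a chain with rank set~$T$.
The part with $T=\emptyset$ is the Orlik--Solomon algebra, and the part with $p=0$ is an Artinian reduction of a Stanley--Reisner ring.

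\begin{theorem}\label{thm:algebra}
Over every field, $\cA=\bigoplus_{p,T}\cA_{p,T}$ and
\[
  \sum_{p,T}\dim\cA_{p,T}\cdot y^p\,\iota(\mm_T)=\expsitilde_M(y,\aaa,\bbb)\,.
\]
If $\Gamma$ acts by automorphisms of~$M$ and $\#\Gamma$ is invertible in~$\kk$, then $\cA_{p,T}$ is isomorphic to the direct sum of the representations $\widetilde H_{\#S-1}(P_S;\kk)$ over all $(S,E)$ with $\#E=p$ and $S^E\setminus\{0\}=T$.
\end{theorem}

The \Dfn{coarse flag polynomial} $\mathcal N_M(y,t)=\expsitilde_M(y,1,t)$ of~\cite{MV,KM} was shown in~\cite{DMS} to have nonnegative coefficients.
By the theorem, it is the Hilbert series of an algebra generated in bidegrees $(1,0)$ and~$(0,1)$.
The proof uses rank-selected versions of the bar complex of Orlik--Solomon algebras studied by Coron~\cite{Coron}.
Without rank selection, the vanishing we need is closely related to his Koszulness results and to Poincar\'e duality for Bergman fans~\cite{JSS}.

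\medskip

If $M$ is orientable, then $\expsi_M(1,\aaa,\bbb)$ is the $\aaa\bbb$-index of a face lattice~\cite{BER}.
An interpretation for arbitrary matroids was asked for in~\cite{BER}, see~\cite[Section~6.5]{Ardila}, and a geometric or poset-theoretic one in~\cite[Section~2.2]{DMS}.
For a flat~$F$, call $I\subseteq U\setminus F$ \Dfn{nbc over~$F$} if it contains no broken circuit of~$M/F$, that is, if
\begin{equation}\label{eq:nbc}
  s\notin\cl(F\cup I_{>s})\quad\text{for all }s\in U\setminus F\,,
\end{equation}
where $I_{>s}=\{t\in I:t>s\}$.
For an integer $r\geq1$, consider all pairs $(F,I)$ in which $I$ is nbc over~$F$ and each element of~$I$ carries one of~$r$ colors.
Set $(F,I)\leq(G,J)$ if $F\subseteq G$ and $J=I\setminus G$ as colored sets, and let $Z_r(M)$ be this poset with a minimum adjoined.

\begin{theorem}\label{thm:poset}
The poset $Z_r(M)$ is bounded, graded of rank $n+1$, and shellable, and
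\[
  \widetilde\Psi_{Z_r(M)}(\aaa,\bbb)=\expsi_M(r,\aaa,\bbb)=\omega(\Psi_M)\big|_{y=r}\,.
\]
\end{theorem}

For the Boolean matroid, $Z_1(M)$ is the face lattice of the cube. In general it is not Eulerian.
For distributive lattices, the corresponding role is played by Ehrenborg's signed Birkhoff transforms~\cite{Ehrenborg}.

\medskip

Finally, put $\Phi_M=\expsitilde_M(1,\aaa,\bbb)$.
Since $\beta\geq0$ for matroids, Corollary~\ref{cor:numerical} shows that $\Phi_M$ is a polynomial in $\ccc=\aaa+\bbb$ and $\ddd=\aaa\bbb+\bbb\aaa$ with nonnegative coefficients.
Let $\Diamond_n$ be the $\ccc\ddd$-index of the cross-polytope of dimension~$n-1$.
Its value at $\aaa=1$, $\bbb=t$ is the type~$B$ Eulerian polynomial, denoted $E^{\mathsf B}_n(t)$ in~\cite{KM}.
We compare polynomials coefficientwise, and $f<g$ means $f\leq g$ and $f\neq g$.

\begin{theorem}\label{thm:KM}
For every loopless matroid of rank $n\geq3$,
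\[
  \ccc^{n-1}<\frac{\Phi_M}{\Poin_M(1)}<\Diamond_n
\]
as polynomials in $\ccc$ and~$\ddd$.
Hence $(1+t)^{n-1}<\mathcal N_M(1,t)/\Poin_M(1)<E_n^{\mathsf B}(t)$, as predicted by~\cite[Conjecture~1.4]{KM}.
\end{theorem}

The lower bound goes back to~\cite{DMS}.
The upper bound on~$\mathcal N_M(1,t)$ was proved in rank~$3$ and for orientable matroids of rank~$4$ in~\cite[Theorem~1.5]{KM}, which also shows that the two bounds on $\mathcal N_M(1,t)$ cannot be improved.

\begin{example}
We revisit the two posets in~\cite[Example~2.5]{HSV}, with $\kk=\mathbb Q$.
Let $P$ have rank~$2$ and three atoms, permuted by $\Gamma=\mathfrak S_3$.
Its rank-selected homology is the trivial representation~$1$ for $S=\emptyset$ and the two-dimensional irreducible representation~$V$ for $S=\{1\}$.
The words $\mm_{S^E}$ are
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc}
 & $E=\emptyset$ & $E=\{1\}$ & $E=\{2\}$ & $E=\{1,2\}$\\ \hline
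$S=\emptyset$ & $\aaa\aaa$ & $\bbb\aaa$ & $\aaa\bbb$ & $\bbb\bbb$\\
$S=\{1\}$ & $\aaa\bbb$ & $\bbb\aaa$ & $\aaa\bbb$ & $\bbb\aaa$
\end{tabular}
\end{center}
so the generating function of the representations $H^0(K_{T,E}\otimes\kk)$ is
\[
  \aaa\aaa+\big(V+(1+V)y_2\big)\aaa\bbb+\big((1+V)y_1+Vy_1y_2\big)\bbb\aaa+y_1y_2\,\bbb\bbb\,.
\]
Taking dimensions gives $\expsi_P=\aaa\aaa+(2+3y)\aaa\bbb+(3y+2y^2)\bbb\aaa+y^2\bbb\bbb$.

Let $Q$ be the union of two chains $\zero<v_i<w_i<\one$ for $i=1,2$. It is not Cohen--Macaulay.
The complex $K_{\{0\},\{1,2,3\}}$ has one-dimensional cohomology, in degree~$1$, which explains the term $-y^3\bbb\aaa\aaa$ of~$\expsi_Q$.
For $T=\{0,2\}$ and $E=\{1\}$, we get $S_0=\{2\}$ and $D=\{1\}$, and $K_{T,E}$ is acyclic because each interval $(v_i,\one)$ is a point.
Yet both $Q_{\{2\}}$ and $Q_{\{1,2\}}$ have nonzero reduced homology.
For general posets, the right-hand side of Theorem~\ref{thm:main} therefore cannot be replaced by the sum of the rank-selected complexes with $S^E=T$.
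\end{example}

\section{Proofs}

We first check that the complexes are well defined and have the stated Euler characteristics.

\begin{lemma}\label{lem:local}
Refined chains of support~$E$ correspond bijectively to partially marked chains in $P\setminus\{\one\}$ satisfying \textup{(K1)} and \textup{(K2)}.
\end{lemma}

\begin{proof}
In a refined chain of support~$E$, every $i\in\Beg$ is the rank of some~$\cC_j$, every $i\in\End$ is the rank of some~$v_j$, and every unmarked element has its rank in~$E$.
This gives (K1) and~(K2).

Conversely, given~$X$, let $\cC$ consist of the marked elements and~$\one$.
Every $i\in\Beg$ is the rank of a marked element.
Hence $E$ does not meet $(0,\rk\cC_1]$, and it meets $(\rk\cC_j,\rk\cC_{j+1}]$ in an initial segment $(\rk\cC_j,t_j]$.
Here $t_j\in\{\rk\cC_j,\rk\cC_{j+1}\}\cup\End$, so $X\cup\{\one\}$ has an element~$v_j$ of rank~$t_j$.
The only possible choice for~$\gamma_j$ is $(X\cup\{\one\})\cap[\cC_j,v_j]$.
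By~(K2), unmarked elements have their ranks in~$E$, so these chains cover~$X$.
\end{proof}

\begin{proposition}\label{prop:euler}
We have $d^2=0$, and $\expsi_P(\yy,\aaa,\bbb)=\sum_{T,E}\chi(K_{T,E})\,\yy^E\mm_T$.
\end{proposition}

\begin{proof}
The map~$d_i$ preserves (K1) and~(K2), raises $\deg_i$ from $0$ to~$1$, and fixes all other~$\deg_j$.
So $d_i^2=0$, and $d^2=0$ follows once $d_id_j=d_jd_i$ for $i\neq j$.
The only moves that could fail to commute are an insertion at $i\in\Out$ and a deletion at $j\in\In$.
But some rank in $\Beg\cup\End$ lies strictly between $i$ and~$j$, and $X$ has an element of that rank.
Whether an element of rank~$i$ can be inserted therefore does not depend on the element of rank~$j$.

By Hall's theorem, $\mu(u,v)=\sum_\gamma(-1)^{\ell(\gamma)}$, summed over the chains~$\gamma$ from~$u$ to~$v$, where $\ell(\gamma)=\#\gamma-1$.
The coefficient of~$\mm_T$ in~$\wt_\cC$ is $(-1)^{\#T-k}$ if $T$ contains the ranks of $\cC_1,\dots,\cC_k$, and is zero otherwise.
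So the coefficient of $\yy^E\mm_T$ in~$\expsi_P$ is the sum of $(-1)^{k+\#E-\sum_j\ell(\gamma_j)-\#T}$ over the basis of~$K_{T,E}$.
The number $\#E-\sum_j\ell(\gamma_j)$ counts the ranks in~$E$ missed by $X\cup\{\one\}$, and these lie in~$\In$ by~(K1).
The exponent is thus the degree of~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\in(\In\cup\End)\cap T$, let $h_iX$ be obtained by unmarking the marked element of rank~$i$.
If $0\in\Out\cap T$, let $h_0X$ be obtained by removing the marked element~$\zero$.
In both cases, the result is zero if $X$ has no such element.
Each~$h_i$ is equivariant, lowers~$\deg_i$, and commutes with all~$d_j$ for $j\neq i$.
For $\eta_iX=(-1)^{\deg_0X+\dots+\deg_{i-1}X}h_iX$, the mixed terms therefore cancel in
\begin{equation}\label{eq:homotopy}
  d\eta_i+\eta_id=d_ih_i+h_id_i\,.
\end{equation}

Suppose that $T$ and $E$ are not compatible.
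If $\Beg\not\subseteq T$, then $K_{T,E}=0$.
Otherwise, there is an $i\in\End\cap T$, or $i=0$ lies in $\Out\cap T$.
Then $d_i$ and~$h_i$ are inverse bijections between the basis elements with $\deg_i=0$ and those with $\deg_i=1$.
So~\eqref{eq:homotopy} is the identity map, and $K_{T,E}$ is contractible.

Now suppose that $T$ and $E$ are compatible, and let $i\in\In\cap T$.
The chains without an element of rank~$i$ span a subcomplex.
By~\eqref{eq:homotopy}, the chain map $\mathrm{id}-d\eta_i-\eta_id$ sends
\[
  X\longmapsto
  \begin{cases}
    X&\text{if $X$ has no element of rank $i$},\\
    0&\text{if $X$ has an unmarked element of rank $i$},\\
    -(X\setminus\{z\})&\text{if $X$ has a marked element $z$ of rank $i$}.
  \end{cases}
\]
It is thus an equivariant deformation retraction onto this subcomplex.
The subcomplex is preserved by the other~$\eta_j$, so we can treat all $i\in\In\cap T$ in turn.
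We obtain $K_{T,E}\simeq K'$, where $K'$ is spanned by the chains without ranks in $\In\cap T$.

In a basis element of~$K'$, the elements with rank in $\Beg$ or $\Out\cap T$ are marked, those with rank in $\End$ or $\In\setminus T$ are unmarked, and there are no others.
Moreover, $\zero$ is present exactly if $0\in\Beg$.
Forgetting~$\zero$ and the marks thus identifies the basis with the chains whose rank set lies between $D$ and $D\cup S_0$.
The differential fixes the elements $u_1<\dots<u_m$ with ranks in~$D$.
The ranks strictly between $\rk u_j$ and $\rk u_{j+1}$ all lie in~$\In$ if $\rk u_{j+1}\in E$, and all lie in~$\Out$ otherwise.
The differential deletes elements of $(u_j,u_{j+1})\cap P_{S_0}$ in the first case and inserts them in the second.
The degree of a chain is the number of ranks it misses in $\In\setminus T$ minus the number it misses in $\Out\cap T$.
Up to signs, $K'$ is therefore the complex in the theorem.

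In both complexes, the sign of a move at rank~$i$ is a constant depending on~$i$ times $(-1)^q$, where $q$ counts the elements of $X\cap P_{S_0}$ of rank less than~$i$.
Let $\varepsilon_i$ be the quotient of the two constants.
Multiplying each~$X$ by $\prod_{x\in X\cap P_{S_0}}\varepsilon_{\rk x}$ gives an equivariant isomorphism between the two complexes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numerical}]
By Theorem~\ref{thm:main}, $\chi(K_{T,E})=0$ for incompatible pairs.
For compatible pairs, the theorem and inclusion--exclusion give
\begin{equation}\label{eq:chi}
  \chi(K_{T,E})=\sum_{R\subseteq S_0}(-1)^{\#(S_0\setminus R)}\alpha(R\cup D)=\sum_{S_0\subseteq S\subseteq S_0\cup D}\beta(S)=\sum_{S^E=T}\beta(S)\,.
\end{equation}
With Proposition~\ref{prop:euler}, this proves the first claim.

It remains to compare $\omega_\yy$ with~$\omega$ when all $y_i=y$, as in~\cite[Proposition~5.1]{DMS}.
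In passing from $\mm_S$ to~$\mm_{S^E}$, a letter~$\aaa$ in position~$i$ changes exactly if $i+1\in E$, and a letter~$\bbb$ in position~$i$ changes exactly if $i\in E$.
The two letters of a factor $\aaa\bbb$ are thus governed by the same element of~$[n]$ and contribute $\aaa\bbb+y\bbb\aaa$.
Every other letter is governed by an element of its own and contributes $\aaa+y\bbb$ or $\bbb+y\aaa$.
For each factor $\aaa\bbb$, one element of~$[n]$ is left over and contributes $1+y$.
Hence $\omega_\yy(\mm_S)$ specializes to $\omega(\mm_S)$.
The last claim follows from $\iota(\omega(\aaa w))=(1+y)\,\omega(w)$, which holds for every word~$w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
Let $P$ be Cohen--Macaulay.
By the rank-selection theorem~\cite{Baclawski}, each poset $(u,w)\cap P_S$ has reduced homology only in its top dimension.
So all tensor factors in Theorem~\ref{thm:main} have cohomology only in degree~$0$, and by the K\"unneth formula so does $K_{T,E}\otimes\kk$.
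Equation~\eqref{eq:chi} holds in the Grothendieck group of $\kk\Gamma$-modules if $\alpha(R)$ is read as the permutation module on the chains with rank set~$R$.
Its left-hand side is then the class of $H^0(K_{T,E}\otimes\kk)$, and $\beta(S)$ is the class of $\widetilde H_{\#S-1}(P_S;\kk)$.
Maschke's theorem gives the isomorphism.

Conversely, let $u<w$, and take $T=\{\rk u\}$ and $E=(\rk u,\rk w]$.
This pair is compatible, with $S_0=(\rk u,\rk w-1]$ and $D=\{\rk u,\rk w\}\setminus\{0,n\}$.
The summand of the chain $\{\zero,u,w,\one\}$ in Theorem~\ref{thm:main} is the augmented chain complex of $(u,w)$, with dimension $\rk w-\rk u-2$ placed in degree~$0$.
If $K_{T,E}\otimes\kk$ has cohomology only in degree~$0$, then so does this summand.
\end{proof}

We turn to matroids.
Their lattices of flats are Cohen--Macaulay over every field~\cite{Bj80}.
For flats $u<w$, let $\OS[u,w]$ be the Orlik--Solomon algebra of the minor $(M|w)/u$.
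We use the following description from~\cite{OS}, see also~\cite[Section~7.10]{Bj92}.
The algebra is the direct sum, over $v\in[u,w]$, of the spans of the~$e_B$ with $B$ a basis of $(M|v)/u$.
The map
\[
  \varphi(e_{s_1}\cdots e_{s_p})=\sum_{\pi\in\mathfrak S_p}\operatorname{sgn}(\pi)\,\big\{u<\cl(u\cup\{s_{\pi(1)}\})<\cl(u\cup\{s_{\pi(1)},s_{\pi(2)}\})<\dots<v\big\}
\]
identifies the summand of~$v$ with the top-dimensional cycles of $(u,v)$, written as combinations of saturated chains from $u$ to~$v$.
For $v=u$, it sends $1$ to the chain~$\{u\}$.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
We write the components of~$\cA$ as cohomology groups and then degenerate the corresponding complexes to the~$K_{T,E}$.

For a chain $\sigma=\{F_1<\dots<F_m\}$ in $(\zero,\one)$, put $F_0=\zero$ and $F_{m+1}=\one$.
Let $\OS(\sigma)$ be the quotient of~$\Lambda$ by all $\partial e_Y$ with $Y$ a circuit of one of $M/F_0,\dots,M/F_m$.
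These sets~$Y$ include the circuits of $\bigoplus_j(M|F_{j+1})/F_j$, and they are all dependent in this direct sum.
Hence multiplication identifies $\bigotimes_j\OS[F_j,F_{j+1}]$ with $\OS(\sigma)$.
For $T\subseteq[n-1]$, let
\[
  N_T=\bigoplus_{\sigma\text{ chain in }P_T}\OS(\sigma)\,,
\]
with $\OS(\sigma)$ in degree $\#\sigma-\#T$.
Its differential is the sum of the projections $\OS(\sigma)\to\OS(\sigma\cup\{z\})$ with the usual simplicial signs.

Modulo \eqref{eq:rel1} and~\eqref{eq:rel2}, the component of a monomial in the~$x_F$ is $\OS(\sigma)$ if its support is a chain~$\sigma$, and is zero otherwise.
Multiplying~\eqref{eq:rel3} by~$x_F$ with $\rk F=i$ gives $x_F^2=0$.
All relations are homogeneous in the exterior degree and in the variables of each rank, so $\cA=\bigoplus_{p,T}\cA_{p,T}$.
In multidegree~$T$, the multiples of the linear forms~\eqref{eq:rel3} span the image of $N_T^{-1}\to N_T^0$.
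Therefore
\begin{equation}\label{eq:AH}
  \textstyle\bigoplus_p\cA_{p,T}=H^0(N_T)\,.
\end{equation}

Next, let $\widetilde K_{T,E}\subseteq K_{T\cup\{0\},E}\otimes\kk$ be the subcomplex spanned by the chains containing~$\zero$.
It equals $K_{T\cup\{0\},E}\otimes\kk$ if $1\in E$, and it is isomorphic to $K_{T,E}\otimes\kk$ if $1\notin E$.
It is the total complex of a double complex in which one differential consists of the deletions and the other adds an element to~$\cC$.
For fixed~$\cC$ and fixed endpoints~$v_j$, the deletions form the tensor product of the augmented chain complexes of the intervals $(\cC_j,v_j)$ with $\cC_j<v_j$, after rescaling by signs as in the proof of Theorem~\ref{thm:main}.
These intervals have only top homology.
So the inclusion of the subcomplex $W_{T,E}\subseteq\widetilde K_{T,E}$ spanned by the tensor products of top-dimensional cycles is a quasi-isomorphism.

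Applying~$\varphi$ in every tensor factor, with $\cC=\sigma\cup\{\zero,\one\}$, identifies $N_T$ with $\bigoplus_EW_{T,E}$ as graded representations of~$\Gamma$.
The summand $W_{T,E}$ lies in exterior degree~$\#E$, and we give it the weight $\sum_{i\in E}i$.
Since all $\gamma_j$ are saturated in $W_{T,E}$, its differential carries the simplicial signs, up to a global sign.

To compare the two differentials, insert~$z$ between consecutive elements $u<w$ of~$\cC$, and let $B$ be a basis of $(M|v)/u$ for some $v\in[u,w]$.
Put $B'=B\cap z$ and $B''=B\setminus z$.
The projection in~$N_T$ sends $e_{B'}e_{B''}$ to $e_{B'}\otimes e_{B''}$.
If this is nonzero, the weight grows by
\[
  \#B''\cdot(\rk z-\rk u-\#B')\,,
\]
which is nonnegative because $B'$ is independent in $(M|z)/u$.
There are three cases.
\begin{itemize}
  \item If $B''=\emptyset$, then $v\leq z$, and the image $e_B\otimes1$ corresponds to inserting or marking~$z$.
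  \item If $B'$ is a basis of $(M|z)/u$, then the chains of $\varphi(e_{B'}e_{B''})$ through~$z$ come from the permutations that list~$B'$ first. Marking~$z$ in them gives $\varphi(e_{B'})\otimes\varphi(e_{B''})$.
  \item Otherwise, the image is zero or has larger weight. Here $v\not\leq z$ and no chain of $\varphi(e_B)$ contains~$z$, so $z$ can be neither inserted nor marked.
\end{itemize}
Thus the weight defines a finite $\Gamma$-stable filtration of~$N_T$ with associated graded complex $\bigoplus_EW_{T,E}$.
By Corollary~\ref{cor:CM}, the latter has cohomology only in degree~$0$.
Together with~\eqref{eq:AH}, this shows that $\cA_{p,T}$ has a $\Gamma$-stable filtration with associated graded module $\bigoplus_{\#E=p}H^0(\widetilde K_{T,E})$.
Since $0\in S^E$ exactly if $1\in E$, both claims follow from Corollaries~\ref{cor:numerical} and~\ref{cor:CM}, where we take $\Gamma$ trivial to compute dimensions.
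\end{proof}

The last two proofs use the labeling $\lambda(H,G)=\min(G\setminus H)$ of the cover relations of~$P$.
We recall three facts from~\cite{Bj80,Bj92}.
Every interval $[F,G]$ has a unique increasing maximal chain.
The polynomial $\widetilde\Psi_M$ is the sum of the words recording ascents~($\aaa$) and descents~($\bbb$) along all maximal chains.
Finally, $\Poin_{[F,G]}(y)=\sum_Ly^{\#L}$, summed over the sets $L\subseteq G\setminus F$ that are nbc over~$F$.

\begin{lemma}\label{lem:nbc}
Let $F\subseteq G$ be flats.
\begin{enumerate}
  \item If $J$ is nbc over~$G$ and $L\subseteq G\setminus F$, then $L\cup J$ is nbc over~$F$ if and only if $L$ is.
  \item If $F\neq G$, then the coatom on the increasing maximal chain of $[F,G]$ is the unique coatom~$H$ of this interval that maximizes $\lambda(H,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition~\eqref{eq:nbc} passes to subsets.
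Conversely, let $L$ be nbc over~$F$.
For $s\notin G$, condition~\eqref{eq:nbc} for $L\cup J$ follows from $s\notin\cl(G\cup J_{>s})$.
For $s\in G\setminus F$, it follows from $\cl(F\cup L_{>s}\cup J_{>s})\cap G=\cl(F\cup L_{>s})$, which holds because $J$ is independent in~$M/G$.

(2) Let $H^*$ be this coatom.
It is spanned by~$F$ and elements of~$G$ smaller than $\lambda(H^*,G)$.
A coatom~$H$ with $\lambda(H,G)\geq\lambda(H^*,G)$ contains all of these and hence equals~$H^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
The maximum of $Z_r(M)$ is $(U,\emptyset)$.
By Lemma~\ref{lem:nbc}(1), each $(G,J)$ lies above $(\emptyset,J)$, and it lies above exactly $\Poin_{[F,G]}(r)$ pairs with given first entry $F\subseteq G$.
If $G$ covers~$F$, these pairs are $(F,J)$ and the~$r$ colorings of $(F,J\cup\{\lambda(F,G)\})$.
We label the corresponding cover relations by $\lambda(F,G)$ and by $-\lambda(F,G)$, respectively, and those starting in the adjoined minimum by~$0$.
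These are the signed labels appearing in~\cite[Corollary~2.3]{HSV}.

Let $(F,I)<(G,J)$, and put $L=I\setminus J$ and $F'=\cl(F\cup L)$.
For $s\in L$, the set $L_{<s}$ is nbc over $F_s=\cl(F\cup L_{\geq s})$.
Indeed, condition~\eqref{eq:nbc} for an element $t\notin F_s$ reads $t\notin\cl(F\cup L_{>t})$ if $t<s$, and $t\notin F_s$ otherwise.
By Lemma~\ref{lem:nbc}(1), we may thus pass from $(F,I)$ through the pairs $(F_s,L_{<s}\cup J)$, for $s\in L$ in decreasing order, to $(F',J)$.
From there we follow the increasing chain of $[F',G]$ with second entry~$J$.
Each step raises the rank of the flat by one, so $Z_r(M)$ is graded and $(F,I)$ has rank $\rk F+1$.
The number of chains lying over a chain~$\cC$ of~$P$ is $\prod_j\Poin_{[\cC_j,\cC_{j+1}]}(r)$, which proves the formula for $\widetilde\Psi_{Z_r(M)}$.

On every maximal chain from $(F,I)$ to $(G,J)$, the negative labels are exactly the~$-s$ with $s\in L$.
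The chain just constructed is therefore the only increasing one.
Its last label is strictly larger than the label of every other cover relation at the top of the interval.
If $F'\neq G$, this follows from Lemma~\ref{lem:nbc}(2), because the positive labels at the top come from the coatoms of $[F',G]$.
If $F'=G$, then all labels are negative, and the label $-\min L$ at the top forces the flat $\cl(F\cup L\setminus\{\min L\})$.
In the interval from the minimum to $(G,J)$, an increasing chain starts with~$0$ and continues with positive labels.
It thus passes through $(\emptyset,J)$ and is unique, and its last label is again the largest by Lemma~\ref{lem:nbc}(2).
Hence the negated labels form an EL-labeling of the dual poset, and $Z_r(M)$ is shellable by~\cite{Bj80}.
\end{proof}

The final proof is a deletion--contraction induction, in the spirit of the bounds on average face numbers in~\cite{FSTT}.
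It rests on the deletion formula of~\cite{CFH}, which we rederive because we also need a variant for coloops.

\begin{proof}[Proof of Theorem~\ref{thm:KM}]
Let $\delta$ be the derivation with $\delta(\aaa)=\delta(\bbb)=\ddd$, and put $\mathsf B(f)=\ccc f+\delta(f)$.
Since $\delta(\ccc)=2\ddd$ and $\delta(\ddd)=\ccc\ddd+\ddd\ccc$, the map~$\mathsf B$ preserves the relation~$\leq$ between $\ccc\ddd$-polynomials.
Ehrenborg and Readdy~\cite{ER} showed that $\mathsf B$ sends the $\ccc\ddd$-index of a polytope to that of its bipyramid, so $\Diamond_1=1$ and $\Diamond_n=\mathsf B(\Diamond_{n-1})$.
Only chains containing~$\zero$ contribute to~$\expsitilde_M$, and $\delta(\aaa-\bbb)=0$.
Applying~$\delta$ to the sum over these chains gives
\begin{equation}\label{eq:delta}
  \delta(\Phi_M)=\sum_{\zero<F<\one}\Phi_{M|F}\,\ddd\,\Phi_{M/F}\,.
\end{equation}

We prove $\Phi_M\leq\Poin_M(1)\,\Diamond_n$ for all $n\geq1$, with strict inequality for $n\geq3$, by induction on~$\#U$.
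For $n=1$, both sides are~$2$.
Let $n\geq2$. We may assume that $M$ is simple.

Suppose first that some $s\in U$ is not a coloop, and reorder~$U$ so that $s$ is largest.
The label~$s$ occurs exactly on the covers $F\subset F\cup\{s\}$, and along a chain it can only be preceded by an ascent and followed by a descent.
Removing~$s$ from all flats is a label-preserving bijection from the maximal chains avoiding the label~$s$ to the maximal chains of flats of $M\setminus s$.
This gives~\cite[Theorem~1.6]{CFH},
\[
  \widetilde\Psi_M=\widetilde\Psi_{M\setminus s}+\bbb\,\widetilde\Psi_{M/s}+\sum_F\widetilde\Psi_{M|F}\,\aaa\bbb\,\widetilde\Psi_{M/(F\cup\{s\})}\,,
\]
where $F$ runs over the nonempty flats with $s\notin F$ for which $F\cup\{s\}$ is a flat.
We apply $2\omega$ at $y=1$ and obtain from Corollary~\ref{cor:numerical} that
\begin{equation}\label{eq:deletion}
  \Phi_M=\Phi_{M\setminus s}+\ccc\,\Phi_{M/s}+\sum_F\Phi_{M|F}\,\ddd\,\Phi_{M/(F\cup\{s\})}\,.
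\end{equation}
Each~$F$ in this sum is a nonempty proper flat of~$M/s$ with $(M/s)|F=M|F$.
The sum is therefore part of the sum~\eqref{eq:delta} for~$M/s$, all of whose terms are nonnegative.
By induction,
\[
  \Phi_M\leq\Phi_{M\setminus s}+\mathsf B(\Phi_{M/s})\leq\big(\Poin_{M\setminus s}(1)+\Poin_{M/s}(1)\big)\Diamond_n=\Poin_M(1)\,\Diamond_n\,.
\]
Strictness for $n\geq3$ is inherited from $M\setminus s$, which also has rank~$n$.

Otherwise $M$ is Boolean and $\Poin_M(1)=2^n$. Write $\Phi_n=\Phi_M$.
Now every maximal chain uses the largest label, which may also come last.
The same computation, together with~\eqref{eq:delta}, gives
\begin{equation}\label{eq:boolean}
  \Phi_n=\ccc\,\Phi_{n-1}+\Phi_{n-1}\ccc+\delta(\Phi_{n-1})=2\,\mathsf B(\Phi_{n-1})-\delta'(\Phi_{n-1})\,,
\end{equation}
where $\delta'(f)=\ccc f-f\ccc+\delta(f)$.
This is a derivation with $\delta'(\ccc)=2\ddd$ and $\delta'(\ddd)=2\ccc\ddd$.
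So $\delta'(\Phi_{n-1})$ is nonnegative, and it is nonzero for $n\geq3$.
As $2\,\mathsf B(\Phi_{n-1})\leq2^n\Diamond_n$ by induction, the upper bound follows.

Setting $\bbb=0$ shows that the coefficient of $\ccc^{n-1}$ in~$\Phi_M$ is $\Poin_M(1)$.
Repeated use of~\eqref{eq:deletion} gives $\Phi_M\geq\Phi_n$, and $\Phi_n$ involves~$\ddd$ for $n\geq3$ by~\eqref{eq:boolean}.
This proves the lower bound.
The substitution $\ccc=1+t$, $\ddd=2t$ preserves strict inequalities and yields the bounds on $\mathcal N_M(1,t)$.
\end{proof}

\end{document}
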